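\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{asss}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\DSet}[1]{[\![#1]\!]}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\call}[1]{\mathcal{#1}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp estimates on the unimportance of distant players]{On the sharp range and rate of the unimportance of distant players in sparse stochastic differential network games}
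\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an $N$-player stochastic differential game on a graph, we estimate the error made on the open-loop equilibrium trajectory of one player when those at distance $r$ or more are replaced by arbitrary processes. Cirant and Redaelli proved a bound that decays exponentially in $r$ if the interactions are weak. We remove the smallness condition: such a bound holds for interactions of any strength as soon as a one-dimensional eigenvalue is positive, which is always the case for displacement monotone costs. We compute the best constant exactly, for every horizon, every $r$ and every undirected graph, and we show that it is infinite when the eigenvalue is not positive. We also obtain the optimal rate for potential games, estimates that are pointwise in time and independent of the horizon, and the corresponding results for distributed strategies.
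\end{abstract}

\maketitle

\section{Introduction}

Let $N$ players, labelled by $i\in\DSet N\defeq\{0,\dots,N-1\}$, move in $\R^d$ according to
\begin{equation}\label{eq_state}
\di X^i_t=-D_pH^i\bigl(X^i_t,v^i(t,X_t)\bigr)\,\di t+\sigma^i\,\di B^i_t,\qquad t\in[0,T].
\end{equation}
The square-integrable initial states $X^i_0$ and the Brownian motions $B^i$ are all independent, and the $\sigma^i$ are constant matrices. The field $v=(v^i)_{i}\colon[0,T]\times(\R^d)^N\to(\R^d)^N$ solves the \emph{Pontryagin PDE system}
\begin{equation}\label{eq_pde}
\begin{dcases}
-\partial_tv^i-\tfrac12\sum_j\tr(\Sigma^jD_{jj}v^i)+D_xH^i(x^i,v^i)+\sum_jD_jv^i\,D_pH^j(x^j,v^j)=F^i\\
v^i(T,\cdot)=G^i,
\end{dcases}
\end{equation}
where $\Sigma^j\defeq\sigma^j(\sigma^j)^\top$, $F^i\defeq D_if^i$ and $G^i\defeq D_ig^i$. These equations describe the \emph{open-loop Nash equilibria} of the game in which player $i$ steers $\di X^i_t=b^i(X^i_t,\alpha^i_t)\,\di t+\sigma^i\,\di B^i_t$ so as to minimise
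\[
\E\biggl[\int_0^T\bigl(\call L^i(X^i_t,\alpha^i_t)+f^i(t,X_t)\bigr)\,\di t+g^i(X_T)\biggr],
\]
with $H^i(x,p)=\sup_a(-b^i(x,a)\cdot p-\call L^i(x,a))$; see \cite{CD}. We deal with \emph{network games}, in which $f^i$ and $g^i$ involve only player $i$ and its neighbours in a graph $\Gamma$.

On complete or dense graphs the interactions average out, and large games are approximated by mean field games \cite{HMC,LL} or their graphon versions \cite{CH}. On sparse graphs one hopes instead that the behaviour of a player can be computed from a bounded portion of the network. Lacker and Soret \cite{LS} found evidence of this in the correlations of a linear-quadratic model. The property was then studied, under the name of \emph{unimportance of distant players}, in \cite{CR24,R}.

Our starting point is the work of Cirant and Redaelli \cite{CR}. They compare the trajectory of player $0$ with its trajectory in a \emph{reduced game}, played only by those at distance less than $r$ from $0$, the others being replaced by arbitrary processes. Their main theorem bounds the time average of the squared Wasserstein distance between the two laws, with a factor that is exponentially small in $r$ and independent of $T$. It requires a smallness condition $\theta\le\theta^*$, which says that the influence of the neighbours on each player is dominated by the convexity of that player's own cost. Neuman and Tuschmann \cite{NT} obtain exponential local approximations for path-dependent games under a condition of the same nature, namely that the best response is a contraction. As observed in \cite{CR}, on long horizons the smallness condition is a strong form of \emph{displacement monotonicity}, that is, of the monotonicity of $F=(F^i)_i$ and $G=(G^i)_i$. Monotonicity is the usual hypothesis for the stability of \eqref{eq_pde}, see \cite{CJR,CZ,JT}, and it puts no restriction on the size of the interactions.

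Here we determine the whole range of validity of such an estimate, in terms of the monotonicity constants, together with its best constant. Both depend on a single number $\lambda_T$, the first eigenvalue \eqref{eq_lambda} of a Sturm--Liouville problem. If $\lambda_T>0$, and in particular for monotone costs, a perturbation at distance $r$ is damped at the rate $q^r$, where
\[
q^{-1}-q=\lambda_T\quad\text{in general},\qquad q^{-1}+q-2=\lambda_T\quad\text{for potential games}.
\]
Both rates are optimal on every undirected graph, and in the general case the best constant is given by a formula in Fibonacci polynomials. If $\lambda_T\le0$, no finite constant works. It follows that distant players are unimportant for all monotone games exactly on graphs of subexponential growth, such as lattices. On regular trees there is an explicit threshold.

We use the same synchronous coupling as \cite{CR}, a computation familiar from monotone FBSDEs \cite{PW}, but we sum over a ball before estimating the interactions, so that only those crossing its boundary count. This is in the spirit of energy proofs of Saint-Venant's principle \cite{T}, and our exponential weights go back to Combes and Thomas \cite{CT}. That coercivity and locality produce exponential decay is well known for band and block Jacobi matrices \cite{DMS,JNS} and for optimisation problems on graphs \cite{GS,SAZ}. To find the best constant we identify the possible profiles of the error across the spheres around $0$, and then minimise a monomer--dimer partition function \cite{HL}.

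The main results are Theorems~\ref{thm_main} and~\ref{thm_opt}. They are followed by a pointwise-in-time estimate (Theorem~\ref{thm_sup}), by results under the structural assumptions of \cite{CR} which contain its main theorem (Theorem~\ref{thm_pw}), by a decay estimate for $Dv$ (Theorem~\ref{thm_Dv}), and by the distributed case (Theorem~\ref{thm_D}). As in \cite{CR}, we take the existence of solutions as given and we do not treat closed-loop equilibria.

\section{Set-up and main results}

\subsection{Sharp unimportance of distant players in open-loop games}

Throughout, $H^i$, $f^i$ and $g^i$ are of class $C^2$, and their gradients in $(x,p)$ or $x$ grow at most linearly, so that the expectations below are finite. A solution of \eqref{eq_pde} is \emph{admissible} if it is of class $C^{1,2}$ with bounded spatial gradient.

The possibly directed graph $\Gamma$ is given by sets $\call N_i\subset\DSet N\setminus\{i\}$, and $j\sim i$ means $j\in\call N_i$. The spheres around player $0$ are
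\[
S_0\defeq\{0\},\qquad S_{k+1}\defeq\Bigl(\,\bigcup_{i\in S_k}\call N_i\Bigr)\setminus(S_0\cup\dots\cup S_k).
\]
We write $|i|=k$ if $i\in S_k$, and $|i|=\infty$ if there is no such $k$. Thus $j\sim i$ implies $|j|\le|i|+1$.

\begin{asss}\label{ass}
There are $\kappa>0$, $\mu_f,\mu_g\in\R$, $L_f>0$ and $L_g\ge0$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item for all $i$ and all $(x,p)$, $(\bar x,\bar p)$, setting $(\Delta_x,\Delta_p)\defeq DH^i(x,p)-DH^i(\bar x,\bar p)$, one has
\[
\Delta_p\cdot(p-\bar p)-\Delta_x\cdot(x-\bar x)\ge\kappa|\Delta_p|^2;
\]
\item $f^i$ and $g^i$ do not depend on $x^j$ if $j\notin\call N_i\cup\{i\}$;
\item $(F(t,x)-F(t,y))\cdot(x-y)\ge\mu_f|x-y|^2$ and $(G(x)-G(y))\cdot(x-y)\ge\mu_g|x-y|^2$ for all $t$ and all $x,y\in(\R^d)^N$;
\item for each $k$, the matrices $(D_jF^i)_{i\in S_k,\,j\in S_{k+1}}$ and $(D_jG^i)_{i\in S_k,\,j\in S_{k+1}}$ have, at every point, operator norm at most $L_f$ and $L_g$, respectively.
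\end{enumerate}
\end{asss}

Conditions (a) and (b) are those of \cite{CR}, and (c) is displacement semi-monotonicity. By the Schur test, (d) holds with $L_f=L_g=nJ$, whichever player is labelled $0$, if in- and out-degrees are at most $n$ and $|D_jF^i|,|D_jG^i|\le J$ for $j\neq i$. We call the game \emph{potential} if the Jacobian matrices $DF$ and $DG$ are symmetric.

Fix $r\ge1$ and let $I\defeq\{i:|i|<r\}$. Let $Z=(Z^j)_{j\notin I}$ be a measurable process with bounded second moments. The reduced game has players $i\in I$ and costs
\[
\hat f^i(t,\hat x)\defeq\E f^i(t,\hat x,Z_t),\qquad\hat g^i(\hat x)\defeq\E g^i(\hat x,Z_T),\qquad\hat x\in(\R^d)^I.
\]
Only the laws of the $Z_t$ matter, so we take $Z$ independent of $(X_0,B)$. In all the statements, $v$ and $\hat v$ are admissible solutions of \eqref{eq_pde} for the full and the reduced game. The processes $(X^i)_{i\in\DSet N}$ and $(\hat X^i)_{i\in I}$ are the corresponding solutions of \eqref{eq_state}, with the same initial states and Brownian motions, and $m^i_t$, $\hat m^i_t$ are their laws at time $t$.

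For a process $\zeta$ we set, whenever the expressions make sense,
\begin{gather*}
\norm\zeta^2\defeq\E\biggl[L_f\int_0^T|\zeta|^2+L_g|\zeta_T|^2\biggr],\qquad
\norm\zeta_1^2\defeq\E\biggl[\int_0^T\bigl(|\dot\zeta|^2+|\zeta|^2\bigr)+|\zeta_T|^2\biggr],\\
Q(\zeta)\defeq\E\biggl[\int_0^T\bigl(\kappa|\dot\zeta|^2+\mu_f|\zeta|^2\bigr)+\mu_g|\zeta_T|^2\biggr].
\end{gather*}
Let $\call V$ be the space of absolutely continuous processes with $\zeta_0=0$ and $\norm\zeta_1<\infty$, and define
\begin{equation}\label{eq_lambda}
\lambda_T\defeq\min\biggl\{\frac{Q(\varphi)}{\norm\varphi^2}:\ \varphi\in H^1(0,T;\R)\setminus\{0\},\ \varphi(0)=0\biggr\}.
\end{equation}
Applying this to each path and coordinate gives $Q(\zeta)\ge\lambda_T\norm\zeta^2$ on $\call V$.

\begin{remark}\label{rmk_lambda}
If $\varphi(0)=0$, then $\varphi(t)^2\le2\int_0^T|\varphi\dot\varphi|$, and therefore
\[
\frac\kappa2\int_0^T\dot\varphi^2\le Q(\varphi)+\Bigl(|\mu_f|+\frac{2\mu_g^2}\kappa\Bigr)\int_0^T\varphi^2.
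\]
So the minimum in \eqref{eq_lambda} is attained, by the compactness of $H^1\subset C^0$. Moreover, if $0<\lambda\le\lambda_T$,
\begin{equation}\label{eq_coerc}
\sup_{t}\E|\zeta_t|^2\le\norm\zeta_1^2\le C_0\,Q(\zeta)\qquad\forall\,\zeta\in\call V,
\end{equation}
where $C_0\ge1$ depends only on $\kappa,\mu_f,\mu_g,L_f,L_g,\lambda$. We call such constants \emph{structural}; they do not depend on $T$, $N$, $d$, $r$ or $\Gamma$.

The number $\lambda_T$ is non-increasing in $T$ (translate $\varphi$ and extend it by zero), and it is positive if $\mu_f,\mu_g\ge0$. Since $\int_0^T(\kappa\dot\varphi^2+m\varphi^2)\ge\sqrt{\kappa m}\,\varphi(T)^2$ for $m\ge0$, we have $\lambda_T\ge\lambda$ for all $T$ whenever $\mu_f\ge\lambda L_f$ and $\mu_g+\sqrt{\kappa(\mu_f-\lambda L_f)}\ge\lambda L_g$. In particular, however large $L_f$ and $L_g$ are,
\begin{equation}\label{eq_unifT}
\mu_f>0,\quad\mu_g>-\sqrt{\kappa\mu_f}\qquad\implies\qquad\inf_{T>0}\lambda_T>0.
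\end{equation}
If $g=0$ we may take $\mu_g=L_g=0$, and then $\lambda_T=\bigl(\mu_f+\frac{\kappa\pi^2}{4T^2}\bigr)/L_f$.
\end{remark}

For $\lambda>0$ define $q=q(\lambda)$ and $q_*=q_*(\lambda)$, with $0<q_*<q<1$, by
\[
q^{-1}-q=\lambda,\qquad q_*^{-1}+q_*-2=\lambda.
\]
Let $(u_k)_{k\in\mathbb Z}$ be the Fibonacci polynomials in $\lambda$, indexed so that $u_{-1}=0$, $u_0=1$ and $u_{k+1}=\lambda u_k+u_{k-1}$, and set
\begin{equation}\label{eq_Phi}
\Phi_r(\lambda)\defeq\min_{0<s\le1}\Bigl(\frac{\lambda^2u_{r-2}}s+2\lambda u_{r-3}+s\,u_{r-4}\Bigr).
\end{equation}
The value at $s=1$ is $u_r$, and it is the minimum if $\lambda\ge1$ or $r=1$. Our main estimate is the following.

\begin{thm}\label{thm_main}
Suppose that Assumptions~\ref{ass} hold with $\lambda_T>0$. Then
\begin{equation}\label{eq_main}
\norm{X^0-\hat X^0}\le\gamma\,\Bigl(\,\sum_{j\in S_r}\norm{X^j-Z^j}^2\Bigr)^{1/2}
\end{equation}
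with $\gamma=1/\Phi_r(\lambda_T)$, and
\[
q(\lambda_T)^r\le\frac1{\Phi_r(\lambda_T)}\le\frac{q(\lambda_T)^{r-1}}{\lambda_T}.
\]
If the game is potential, \eqref{eq_main} also holds with $\gamma=q_*(\lambda_T)^{r-1}/\lambda_T$.
\end{thm}

Neither the constant nor the range can be improved, even on a prescribed undirected graph.

\begin{thm}\label{thm_opt}
Fix $T,\kappa,\mu_f,\mu_g,L_f,L_g$, an undirected graph $\Gamma$, and $r\ge1$ with $S_r\ne\emptyset$. Let $\gamma^{\rm opt}$ be the least $\gamma\in[0,\infty]$ such that \eqref{eq_main} holds for all games on $\Gamma$ satisfying Assumptions~\ref{ass} and all $Z$. Then
\[
\gamma^{\rm opt}=\frac1{\Phi_r(\lambda_T)}\quad\text{if }\lambda_T>0,\qquad\gamma^{\rm opt}=\infty\quad\text{if }\lambda_T\le0.
\]
If $\lambda_T>0$, the least constant for potential games lies between $q_*(\lambda_T)^r$ and $q_*(\lambda_T)^{r-1}/\lambda_T$.
\end{thm}

The lower bounds come from linear-quadratic games with $d=1$ and non-degenerate noise. For potential games we determine the rate, but not the exact constant.

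\emph{In the rest of this section, $q$ may be replaced by $q_*$ when only potential games are considered.} In the form used in \cite{CR}, the two theorems read as follows.

\begin{cor}\label{cor_W}
Suppose that Assumptions~\ref{ass} hold and $0<\lambda\le\lambda_T$. Then, for a structural $C$,
\[
\fint_0^T\call W_2(m^0_t,\hat m^0_t)^2\,\di t\le C\,q(\lambda)^{2r}\sum_{j\in S_r}\sup_t\bigl(\E|X^j_t|^2+\E|Z^j_t|^2\bigr).
\]
Conversely, on every undirected graph there are a game satisfying Assumptions~\ref{ass} with the same constants and a process $Z$ such that $\E|X^j_t|^2,\E|Z^j_t|^2\le1$ for all $j,t$, and the left-hand side is at least $c\,q(\lambda_T)^{2r}\#S_r$. Here $c>0$ is independent of $r$ and $\Gamma$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm_main}, the left-hand side is at most
\[
\lambda_T^{-2}\Bigl(1+\frac{L_g}{L_fT}\Bigr)q(\lambda)^{2r-2}\sum_{j\in S_r}\sup_t\E|X^j_t-Z^j_t|^2.
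\]
This suffices if $T\ge1$. If $T\le1$, then $\norm\zeta^2\le(L_f+L_g)T\norm\zeta_1^2$ on $\call V$, so $\lambda_T^{-1}\le C_0(L_f+L_g)T$ by \eqref{eq_coerc}, and the prefactor is again bounded. The converse is \eqref{eq_lowW} below.
\end{proof}

So the worst squared error is comparable to $q(\lambda_T)^{2r}\#S_r$. Consider games on large balls of an infinite, connected, locally finite undirected graph. Since $q(\lambda_T)$ can be any number in $(0,1)$, the worst error vanishes as $r\to\infty$ for all choices of the constants with $\mu_f,\mu_g\ge0$ \emph{if and only if} $(\#S_r)^{1/r}\to1$.

\subsection{Unimportance at every time}

If the Hamiltonians are strongly convex in $p$, the time average can be dropped without changing the exponential rate. The moments of $X$ can then also be bounded in terms of the data.

\begin{thm}\label{thm_sup}
Suppose that Assumptions~\ref{ass} hold, that $0<\lambda\le\lambda_T$, and that $D^2_{pp}H^i\ge\nu>0$ for all $i$. Let $q=q(\lambda)$.
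\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There is $C$, depending only on $\nu$ and on structural constants, such that
\[
\sup_t\E|X^0_t-\hat X^0_t|^2\le C\,r\,q^{2r}\sup_t\sum_{j\in S_r}\E|X^j_t-Z^j_t|^2.
\]
\item Let $M$ bound $\#\call N_i$, $|\sigma^i|$, $\E|X^i_0|^2$ and the linear growth constants of $DH^i$, $F^i$, $G^i$, for all $i$. For each $\bar q\in(q,1)$ there is $C$, depending in addition on $M$ and $\bar q$, such that
\[
\sup_t\E|X^0_t|^2\le C\sum_{k\ge0}\bar q^{\,2k}\#S_k.
\]
\end{enumerate}
\end{thm}

The dependence on $\nu$ in (i) cannot be removed (Example~\ref{ex_nu}). We do not claim that the factor $r$ is optimal.

\begin{cor}\label{cor_lattice}
Let $\Gamma$ be undirected, and let each ball of radius $k$ have at most $\beta(k)$ vertices, where $\beta(k)^{1/k}\to1$. Suppose that Assumptions~\ref{ass}(a)--(c) hold with $\mu_f>0$ and $\mu_g>-\sqrt{\kappa\mu_f}$, and that $D^2_{pp}H^i\ge\nu>0$. Let $M$ be as in Theorem~\ref{thm_sup}(ii), and let it also bound $\E|Z^j_t|^2$ and $|D_jF^i|,|D_jG^i|$ for $j\ne i$. Then
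\[
\sup_{t\in[0,T]}\call W_2(m^0_t,\hat m^0_t)\le C\bar q^{\,r},
\]
where $C$ and $\bar q<1$ depend only on $\kappa,\nu,\mu_f,\mu_g,M$ and $\beta$.
\end{cor}

\begin{proof}
Condition (d) holds around every player with $L_f=L_g=\beta(1)M$. By \eqref{eq_unifT} we can take $\lambda=\inf_T\lambda_T$; fix $\bar q\in(q(\lambda),1)$. Theorem~\ref{thm_sup}(ii), applied around each $j$, bounds $\E|X^j_t|^2$ uniformly. Then (i) bounds the squared distance by $Cr\beta(r)q(\lambda)^{2r}\le C'\bar q^{\,2r}$.
\end{proof}

\subsection{Unimportance under player-wise assumptions}

In \cite{CR}, condition (a) is assumed with individual constants $\kappa^i$, and (c)--(d) are replaced by
\begin{equation}\label{eq_pw}
\bigl(F^i(t,x)-F^i(t,y)\bigr)\cdot(x^i-y^i)\ge K^i_f|x^i-y^i|^2-\ell^i_f\sum_{j\sim i}|x^j-y^j|^2,
\end{equation}
together with the same inequality for $G^i$ with constants $K^i_g,\ell^i_g$. We refer to both as \eqref{eq_pw}, and we allow $K^i_f,K^i_g,\ell^i_g\ge0$ and $\ell^i_f>0$. Since \eqref{eq_pw} does not formally imply (d), we treat it separately.

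Choose $\alpha_j>0$, $\beta_j\ge0$ and $\theta>0$ such that, for all $i\in I$, $j\sim i$ and $\varphi\in H^1(0,T)$ with $\varphi(0)=0$,
\begin{equation}\label{eq_theta}
\begin{gathered}
\ell^i_f\le\theta\alpha_j,\qquad\ell^i_g\le\theta\beta_j,\\
\alpha_i\int_0^T\varphi^2+\beta_i\varphi(T)^2\le\int_0^T\bigl(\kappa^i\dot\varphi^2+K^i_f\varphi^2\bigr)+K^i_g\varphi(T)^2.
\end{gathered}
\end{equation}
Set $\norm\zeta_{(j)}^2\defeq\E[\alpha_j\int_0^T|\zeta|^2+\beta_j|\zeta_T|^2]$. The parameter $\theta$ of \cite{CR} corresponds to $\alpha_j=K^j_f+\frac{\kappa^j}{8T^2}$ and $\beta_j=K^j_g+\frac{\kappa^j}{8T}$. If the constants do not depend on the player, the \emph{best choice} is $\alpha_j=\ell_f/\theta$, $\beta_j=\ell_g/\theta$, where $1/\theta$ is the eigenvalue \eqref{eq_lambda} with $(K_f,K_g,\ell_f,\ell_g)$ in place of $(\mu_f,\mu_g,L_f,L_g)$.

Let $\rho$ be the spectral radius of $\mathsf A\defeq(\mathbf 1_{j\sim i})_{i,j\in I}$. Let $w_n(j)$ be the number of walks $0=i_0,i_1,\dots,i_n=j$ with $i_s\in I$ and $i_{s+1}\sim i_s$ for all $s<n$.

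\begin{thm}\label{thm_pw}
Suppose that Assumptions~\ref{ass}(a,b), with constants $\kappa^i$, and \eqref{eq_pw} hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\theta\rho<1$, then
\begin{equation}\label{eq_walk}
\norm{X^0-\hat X^0}_{(0)}^2\le\sum_{j\in S_r}\gamma_j\norm{X^j-Z^j}_{(j)}^2,\qquad\gamma_j\defeq\sum_{n\ge r}w_n(j)\theta^n.
\end{equation}
For player-independent constants and the best choice in \eqref{eq_theta}, none of the $\gamma_j$ can be lowered. If in that case $\theta\rho\ge1$, $\Gamma$ is undirected and $S_r\ne\emptyset$, then no finite $\gamma_j$ work.
\item Suppose also that Assumption~\ref{ass}(c) holds. Let $\kappa=\min_i\kappa^i$, and let $L_f>0$ and $L_g$ satisfy $L_\bullet\ge\sum_{i:\,j\sim i}\ell^i_\bullet$ for all $j$ and $\bullet\in\{f,g\}$. If $\lambda_T>0$, then, whatever the value of $\theta$, \eqref{eq_main} holds with
\[
\gamma^2=c^{-1}(1+c)^{1-r},\qquad c\defeq\frac{\lambda_T^2}{4(1+\lambda_T)}.
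\]
\end{enumerate}
\end{thm}

\begin{remark}
Part (ii) shows that in the main theorem of \cite{CR} smallness can simply be replaced by monotonicity. Part (i) contains that theorem, with any $\theta^*<1/\rho$ and $\gamma^{(r)}=\max_j\gamma_j$. Indeed, for the choice of \cite{CR}, where $K^0_f>0$, the ratio $(\alpha_jT+\beta_j)/(\alpha_0T)$ is bounded in $T$. Suppose moreover, as is done there, that $\#\{i\in S_h:j\sim i\}\le\mathfrak n$ for all $j,h$. Along a walk, $s-|i_s|$ is non-decreasing with values in $\{0,\dots,n\}$, so there are at most $4^n$ sequences $(|i_s|)_s$. Each of them comes from at most $\mathfrak n^n$ walks with a given endpoint. Hence $\rho\le4\mathfrak n$, and $\gamma_j\le(4\mathfrak n\theta)^r/(1-4\mathfrak n\theta)$ if $4\mathfrak n\theta<1$.
\end{remark}

\subsection{Unimportance in terms of the decoupling field}

The next estimate needs no condition on the growth of $\Gamma$. The corresponding bound in \cite{CR} requires smallness, and its constant depends on $T$ and on $Dv$ itself.

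\begin{thm}\label{thm_Dv}
Under the hypotheses of Theorem~\ref{thm_sup}(i), let $M$ bound the operator norms of $D^2H^i$, $DF$ and $DG$. There is $C$, depending only on $\nu$, $M$ and structural constants, such that for all $r\ge0$ and $t\in[0,T]$
\[
|v^0(t,x)-v^0(t,y)|\le C\,q(\lambda)^r|x-y|\qquad\text{whenever }x^i=y^i\text{ for all }|i|<r.
\]
In particular, $\norm{D_jv^0}_\infty\le Cq(\lambda)^{|j|}$.
\end{thm}

\subsection{Sharp unimportance of distant players in distributed games}

For distributed strategies, the field $v^i$ in \eqref{eq_state} depends on $(t,x^i)$ only and solves
\begin{equation}\label{eq_dist}
\begin{dcases}
-\partial_tv^i-\tfrac12\tr(\Sigma^iD^2v^i)+D_xH^i(x,v^i)+Dv^i\,D_pH^i(x,v^i)=\E F^i(t,x,X^{-i}_t)\\
v^i(T,x)=\E G^i(x,X^{-i}_T),
\end{dcases}
\end{equation}
where $X^{-i}\defeq(X^j)_{j\neq i}$. This is the system satisfied by the gradients of the value functions in the formulation of \cite{CR}. In the reduced game, $X^j$ is replaced by $\hat X^j$ for $j\in I$, and by mutually independent processes $Z^j$ for $j\notin I$. Admissibility has the same meaning as before.

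\begin{thm}\label{thm_D}
Theorems~\ref{thm_main}, \ref{thm_opt}, \ref{thm_sup} and~\ref{thm_pw}, and their corollaries, hold for distributed games with the same constants.
\end{thm}

\section{Examples}

In the following examples $g=0$ and $\mu_g=L_g=0$.

\begin{example}\label{ex_pair}
Let $\Gamma$ be undirected with degrees at most $n$, let $H^i=|p|^2/(2\kappa)$, and let
\[
f^i(x)=V(x^i)+\sum_{j\sim i}W_{ij}(x^i,x^j),\qquad D^2V\ge\mu\ge0,\quad|D^2_{xy}W_{ij}|\le J.
\]
Suppose that each edge is either cooperative, meaning that $W_{ij}(x,y)=W_{ji}(y,x)$ is convex, or zero-sum, meaning that $W_{ij}(x,y)=-W_{ji}(y,x)$ is convex in $x$ and concave in $y$. Each edge contributes a monotone term to $F$. Hence $\mu_f=\mu$ and $L_f=nJ$, and Theorem~\ref{thm_main} applies for all $J$ and $T$. By contrast, if $\Gamma$ is $n$-regular, $V=|x|^2/2$ and $W_{ij}=\pm Jx\cdot y$, then \eqref{eq_pw} forces $nJ^2\le4\ell^i_f(1-K^i_f)$. The parameter $\theta$ of \cite{CR} is then at least $nJ^2/(4+\frac{\kappa}{2T^2})$, so the smallness condition fails for large $J$.

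If $\mu=0$, as in pure flocking models, then $\lambda_T=\kappa\pi^2/(4L_fT^2)$. As $T\to\infty$, the lengths $1/|\log q|$ and $1/|\log q_*|$ are asymptotic to $8L_fT^2/(\kappa\pi^2)$ and $\frac{2T}\pi\sqrt{L_f/\kappa}$, respectively. Thus the worst-case decay length is of order $T^2$ for merely monotone games, and of order $T$ for potential ones.
\end{example}

\begin{example}
Let $\Gamma$ be a deep undirected tree rooted at $0$, with $b\ge2$ children per vertex, and consider all games satisfying (a)--(c) and $|D_jF^i|\le J$ for $j\ne i$. Then $L_f=\sqrt b\,J$ and $\#S_r=b^r$. The games built in the proof of Theorem~\ref{thm_opt} belong to this class, because the non-zero entries of the matrix $U$ used there equal $b^{-1/2}$. By Corollary~\ref{cor_W}, when $\lambda_T>0$ the worst error vanishes as $r\to\infty$ if and only if $bq^2<1$, that is,
\[
\mu_f+\frac{\kappa\pi^2}{4T^2}>(b-1)J.
\]
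For potential games the right-hand side becomes $(\sqrt b-1)^2J$. So on trees a restriction on the strength of the interactions is really needed.
\end{example}

\begin{example}\label{ex_nu}
Let $N=2$, $r=1$, $X_0=0$, $F^0=x^0-x^1$, $F^1=x^1$ and $H^i=\frac12\sum_{n=1}^d4^{-n}p_n^2$. Assumptions~\ref{ass} hold with $\kappa=L_f=1$ and $\mu_f=\frac12$. Let the $n$-th coordinate $z_n$ of $Z^1$ be the indicator function of $[T-2^n,T-2^{n-1})$, so that $|Z^1_t|\le1$. The $n$-th coordinate $y$ of $\E\hat X^0$ solves $4^n\ddot y=y-z_n$ with $y(0)=\dot y(T)=0$. Hence
\[
y(T)=\int_0^T\frac{\sinh(2^{-n}t)}{2^n\cosh(2^{-n}T)}\,z_n(t)\,\di t\longrightarrow e^{-1/2}-e^{-1}\qquad\text{as }T\to\infty.
\]
As $\E X=0$, the squared error at time $T$ is at least of order $d$, however small the noise. Therefore no structural constant works in Theorem~\ref{thm_sup}(i).
\end{example}

\section{Proofs of the main results}

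All the proofs rest on the same computation. Put $\hat X^j\defeq Z^j$ for $j\notin I$, and $\xi\defeq X-\hat X$. For $i\in I$ let $Y^i_t\defeq v^i(t,X_t)$, let $\hat Y^i_t$ be its analogue in the reduced game, and set
\begin{gather*}
\eta^i\defeq Y^i-\hat Y^i,\qquad(\Delta^i_x,\Delta^i_p)\defeq DH^i(X^i,Y^i)-DH^i(\hat X^i,\hat Y^i),\\
P^i\defeq\E[\xi^i\cdot\eta^i],\qquad\call D^i\defeq\E[\Delta^i_p\cdot\eta^i-\Delta^i_x\cdot\xi^i]\ge\kappa\,\E|\Delta^i_p|^2.
\end{gather*}
We have $F(t,X_t)-F(t,\hat X_t)=A_t\xi_t$ and $G(X_T)-G(\hat X_T)=A'\xi_T$, where
\[
A_t\defeq\int_0^1DF(t,\hat X_t+s\xi_t)\,\di s,\qquad A'\defeq\int_0^1DG(\hat X_T+s\xi_T)\,\di s.
\]
By It\^o's formula and \eqref{eq_pde}, $Y^i$ has drift $D_xH^i(X^i,Y^i)-F^i(t,X)$ and bounded diffusion coefficient. The same holds for $\hat Y^i$, with $D_i\hat f^i$ in place of $F^i$. Since $Z$ is independent of $(X_0,B)$,
\begin{equation}\label{eq_indep}
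\E\bigl[\xi^i_t\cdot D_i\hat f^i(t,(\hat X^k_t)_{k\in I})\bigr]=\E\bigl[\xi^i_t\cdot F^i(t,\hat X_t)\bigr],
\end{equation}
and similarly for $\hat g^i$. The noise cancels in $\xi^i$, so for $i\in I$
\begin{equation}\label{eq_P}
\dot\xi^i=-\Delta^i_p,\qquad\dot P^i_t=-\call D^i_t-\E[\xi^i_t\cdot(A_t\xi_t)^i],\qquad P^i_T=\E[\xi^i_T\cdot(A'\xi_T)^i].
\end{equation}
For $\zeta=\psi\xi$, with $\psi$ a Lipschitz function of time, define
\begin{gather*}
\call C^i(\zeta)\defeq\E\biggl[\int_0^T\zeta^i_t\cdot(A_t\zeta_t)^i\,\di t+\zeta^i_T\cdot(A'\zeta_T)^i\biggr],\qquad
\call B^i(\zeta)\defeq\kappa\,\E\int_0^T|\dot\zeta^i|^2+\call C^i(\zeta),\\
a_k=a_k(\zeta)\defeq\Bigl(\,\sum_{j\in S_k}\norm{\zeta^j}^2\Bigr)^{1/2}.
\end{gather*}
Integrating \eqref{eq_P} gives
\begin{equation}\label{eq_energy}
\call B^i(\xi)+\call R^i=P^i_0,\qquad\text{where}\quad\call R^i\defeq\int_0^T\bigl(\call D^i-\kappa\,\E|\dot\xi^i|^2\bigr)\ge0.
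\end{equation}
As $\xi^i_0=0$, we conclude that $\xi^i\in\call V$ and $\call B^i(\xi)\le0$ for all $i\in I$.

For $y\in(\R^d)^N$, let $y_{[k]}$ and $y_{\le k}$ be the vectors obtained by setting to zero the components with $|i|\neq k$ and $|i|>k$, respectively. By Assumptions~\ref{ass}(b)--(d),
\begin{equation}\label{eq_ball}
\sum_{|i|\le k}y^i\cdot(A_ty)^i=y_{\le k}\cdot A_ty_{\le k}+y_{[k]}\cdot A_ty_{[k+1]}\ge\mu_f|y_{\le k}|^2-L_f|y_{[k]}||y_{[k+1]}|,
\end{equation}
and $A'$ satisfies the same inequality with $\mu_g,L_g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_ballB}
\sum_{|i|\le k}Q(\zeta^i)\le\sum_{|i|\le k}\call B^i(\zeta)+a_ka_{k+1},\qquad0\le k<r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Taking $\zeta=\xi$ in \eqref{eq_ballB} we get $\lambda_T\sum_{h\le k}a_h^2\le a_ka_{k+1}$ for all $k<r$. Lemma~\ref{lem_exact} gives $a_0\le a_r/\Phi_r(\lambda_T)$ and the bounds on $\Phi_r$. For potential games, apply Lemma~\ref{lem_weight} with $\zeta=\xi$, $\eps=R=0$ and $k=0$.
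\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_opt}]
Only the lower bounds remain to be proved. In Steps 1--3 we assume $\lambda_T>0$.

\emph{Step 1: reduction to a matrix problem.} Let $\varphi$ be a minimiser in \eqref{eq_lambda} with $\max|\varphi|=1$. It satisfies
\begin{equation}\label{eq_EL}
\kappa\ddot\varphi=(\mu_f-\lambda_TL_f)\varphi,\qquad\varphi(0)=0,\qquad-\kappa\dot\varphi(T)=(\mu_g-\lambda_TL_g)\varphi(T).
\end{equation}
Let $\sK$ be an $N\times N$ matrix such that $y\cdot\sK y\ge0$ for all $y$, and $\sK_{ij}=0$ unless $j\in\call N_i\cup\{i\}$. Suppose that $z\in\R^N$ satisfies
\begin{equation}\label{eq_z}
(\sK z)_i=-\lambda_Tz_i\qquad\forall\,i\in I.
\end{equation}
Take $d=1$, $X_0=0$, $\sigma^i=\eps>0$, $H^i=p^2/(2\kappa)$, $Z^j=z_j\varphi$, and
\[
F(x)=A_fx,\qquad G(x)=A_gx,\qquad A_\bullet\defeq\mu_\bullet\mathrm{Id}+L_\bullet\sK.
\]
This corresponds to $f^i=\frac12(A_f)_{ii}(x^i)^2+\sum_{j\ne i}(A_f)_{ij}x^ix^j$ and to the analogous $g^i$. Conditions (a)--(c) hold.

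We construct admissible solutions. For $J\subset\DSet N$ let $A^J_\bullet$ be the principal submatrices, and let $\Xi$ solve
\[
\kappa\ddot\Xi=A^J_f\Xi,\qquad\Xi(T)=\mathrm{Id},\qquad-\kappa\dot\Xi(T)=A^J_g.
\]
Suppose that $\Xi(t_0)y=0$ with $0\le t_0<T$. The components of $w\defeq\mathbf 1_{[t_0,T]}\Xi y$ lie in $\call V$, and integration by parts gives
\begin{equation}\label{eq_hom}
\int_0^T\bigl(\kappa\dot w_i^2+w_i(A^J_fw)_i\bigr)+w_i(T)(A^J_gw(T))_i=0\qquad\forall\,i\in J.
\end{equation}
Summing, we get $\sum_iQ(w_i)\le0$, so $w=0$ and $y=w(T)=0$. Thus $\Xi$ is invertible on $[0,T]$, and $\mathsf P_J\defeq-\kappa\dot\Xi\,\Xi^{-1}$ solves $-\dot{\mathsf P}_J+\mathsf P_J^2/\kappa=A^J_f$ with $\mathsf P_J(T)=A^J_g$. By \eqref{eq_EL} and \eqref{eq_z},
\[
v(t,x)=\mathsf P_{\DSet N}(t)x,\qquad\hat v(t,\hat x)=\mathsf P_I(t)\bigl(\hat x-\varphi(t)z_I\bigr)-\kappa\dot\varphi(t)z_I
\]
are admissible solutions, where $z_I\defeq(z_i)_{i\in I}$. Each of the processes $X^j$ and $\hat X^i-z_i\varphi$ is $\eps$ times a centred Gaussian process that does not depend on $\eps$. Letting $\eps\to0$, we see that \eqref{eq_main} forces $|z_0|\le\gamma|z_{[r]}|$.

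\emph{Step 2: embedding a chain in $\Gamma$.} For $1\le k\le r$, assign to each $j\in S_k$ an adjacent parent in $S_{k-1}$. Let $\omega_i$ be the number of descendants of $i$ in $S_r$, with $\omega_i=1$ on $S_r$. Set $U_{ji}\defeq\sqrt{\omega_j/\omega_i}$ if $i$ is the parent of $j$ and $\omega_j>0$, and $U_{ji}\defeq0$ otherwise. The non-zero columns of $U$ are orthonormal. Hence $U$ has norm at most $1$, and $\Pi\defeq U^\top U$ is a coordinate projection with $U\Pi=U$. The vectors $e_k\defeq(\sqrt{\omega_i}\,\mathbf 1_{i\in S_k})_i$ satisfy $|e_k|^2=\#S_r$ and
\[
Ue_k=e_{k+1},\quad U^\top e_{k+1}=e_k\quad(0\le k<r),\qquad Ue_r=U^\top e_0=0.
\]
We will take $z\defeq a_r^{-1}\sum_{k=0}^ra_ke_k$ for suitable numbers $a_k>0$. Then $z_j=1$ on $S_r$, $z_0=\sqrt{\#S_r}\,a_0/a_r$, and $|z_0|/|z_{[r]}|=a_0/a_r$.

\emph{Step 3: the extremal games.} Let $(a_k)$ and $(t_k)$ be the extremal sequences of Lemma~\ref{lem_exact} for $\lambda=\lambda_T$. Let $\Theta$ be diagonal, with entries $t_{|i|}$ on $I$ and $0$ elsewhere, and set
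\[
\sK\defeq U\Theta-\Theta U^\top.
\]
This matrix is skew-symmetric, and it is supported on edges because $\Gamma$ is undirected. For $k<r$, its block with rows in $S_k$ and columns in $S_{k+1}$ is that of $-t_kU^\top$, so (d) holds. For $k<r$, the coefficient of $e_k$ in $a_r\sK z$ is $t_{k-1}a_{k-1}-t_ka_{k+1}=-\lambda_Ta_k$, by \eqref{eq_rec}. So \eqref{eq_z} holds, and $\gamma^{\rm opt}\ge a_0/a_r=1/\Phi_r(\lambda_T)$.

For potential games, let $\Pi'$ be the projection onto the coordinates $i\neq0$. Since $UU^\top\le\Pi'$,
\[
\sK\defeq\Pi+\Pi'-U-U^\top\ge(U-\Pi)(U-\Pi)^\top\ge0,
\]
and (d) holds as before. Take $a_k=q_*^{-k}+q_*^{k+1}$, so that $a_{-1}=a_0$. For $k<r$, the coefficient of $e_k$ in $a_r\sK z$ is $2a_k-a_{k-1}-a_{k+1}=-\lambda_Ta_k$. So \eqref{eq_z} holds, and $a_0/a_r\ge q_*^r$.

In both cases $|Z^j_t|\le1$, and $\E|X^j_t|^2\le1$ for small $\eps$. Comparing the means of $X^0$ and $\hat X^0$, we also find
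\begin{equation}\label{eq_lowW}
\fint_0^T\call W_2(m^0_t,\hat m^0_t)^2\,\di t\ge\#S_r\,\frac{a_0^2}{a_r^2}\fint_0^T\varphi^2,
\end{equation}
where $a_0/a_r$ is at least $q(\lambda_T)^r$ or $q_*(\lambda_T)^r$, respectively.

\emph{Step 4: the case $\lambda_T\le0$.} Let $\lambda\in(0,1)$. Replacing $\mu_\bullet$ by $\mu_\bullet+(\lambda-\lambda_T)L_\bullet$ shrinks the class of games and turns the eigenvalue into $\lambda$. Hence $\gamma^{\rm opt}\ge1/\Phi_r(\lambda)$. Taking $s=\lambda$ in \eqref{eq_Phi} shows that $\Phi_r(\lambda)\to0$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sup}]
Assumption~\ref{ass}(a) with $p=\bar p$ gives $D^2_{xx}H^i\le0$. Write $(\Delta^i_x,\Delta^i_p)$ as the integral of $D^2H^i$ along a segment, applied to $(\xi^i,\eta^i)$. The mixed derivatives cancel in $\call D^i$, so
\begin{equation}\label{eq_nu}
\call D^i\ge\nu\,\E|\eta^i|^2.
\end{equation}

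We prove both parts together. For (ii) we take $r\ge2$ so large that $S_r=\emptyset$, and we change the comparison process: $\hat Y\defeq0$, and $\di\hat X^j=-\hat X^j\,\di t+\sigma^j\,\di B^j$ with $\hat X^j_0=X^j_0$, for all $j$. Then \eqref{eq_P} holds after adding $e^i_1$, $\E[e^i_1\cdot\eta^i+e^i_2\cdot\xi^i]$ and $\E[e^i_3\cdot\xi^i_T]$ to its three right-hand sides, where
\[
e^i_1\defeq\hat X^i-D_pH^i(\hat X^i,0),\qquad e^i_2\defeq D_xH^i(\hat X^i,0)-F^i(t,\hat X),\qquad e^i_3\defeq G^i(\hat X_T).
\]
The second moments of these terms are bounded by a constant $E$ depending only on $M$. For (i) we keep the reduced game and put $e^i_1=e^i_2=e^i_3=0$ and $E=0$.

Fix $t_0\in[0,T]$ and $\delta\in(0,1]$, and let $\psi(t)\defeq e^{-\delta|t-t_0|}$ and $\zeta\defeq\psi\xi$. Note that $|\dot\psi|=\delta\psi$ and $\int\psi^2\le1/\delta$. Integrating the derivative of $\psi^2P^i$, and then using \eqref{eq_nu} and Young's inequality, we get for $i\in I$
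\begin{align*}
\int_0^T\psi^2\call D^i+\call C^i(\zeta)&=\int_0^T\bigl(2\psi\dot\psi P^i+\psi^2\,\E[e^i_1\cdot\eta^i+e^i_2\cdot\xi^i]\bigr)-\psi(T)^2\,\E[e^i_3\cdot\xi^i_T]\\
&\le\frac{2\delta}\nu\int_0^T\psi^2\call D^i+2\delta\norm{\zeta^i}_1^2+\frac{E}{\delta^2}.
\end{align*}
Moreover, $-\psi\Delta^i_p=\dot\zeta^i-(\dot\psi/\psi)\zeta^i-\psi e^i_1$, so
\[
\int_0^T\psi^2\call D^i\ge\kappa\,\E\int_0^T|\dot\zeta^i|^2-2\kappa\delta\norm{\zeta^i}_1^2-\frac{\kappa E}{\delta^2}.
\]
By these two estimates and \eqref{eq_coerc}, there is $C_1\ge\max\{1,1/\nu\}$, depending only on $\nu$ and on structural constants, such that
\begin{equation}\label{eq_pert}
\call B^i(\zeta)\le\eps\,Q(\zeta^i)+R\quad\forall\,i\in I,\qquad\eps\defeq C_1\delta,\quad R\defeq C_1E/\delta^2,
\end{equation}
provided that $\eps\le\frac12$. From \eqref{eq_coerc}, \eqref{eq_pert} and \eqref{eq_ballB} with $k=0$,
\begin{equation}\label{eq_point}
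\E|\xi^0_{t_0}|^2\le C_0\,Q(\zeta^0)\le2C_0(a_0a_1+R).
\end{equation}
We estimate $a_0$ and $a_1$ by Lemma~\ref{lem_weight}, with $(1-\eps)\lambda$ in place of $\lambda$. The functions $\lambda q(\lambda)=1-q^2$ and $\lambda q_*(\lambda)=(1-q_*)^2$ are increasing in $\lambda$, so the corresponding rate $q'$ satisfies $q\le q'\le q/(1-\eps)$.

For (i), choose $\delta$ so that $\eps=1/(2r)$. Then $(q')^r\le2q^r$, and the lemma gives $a_0,a_1\le Cq^ra_r$; for $r=1$ the bound on $a_1$ is trivial. Since
\[
a_r^2\le(2C_1rL_f+L_g)\sup_t\sum_{j\in S_r}\E|\xi^j_t|^2,
\]
the claim follows from \eqref{eq_point}.

For (ii), choose $\eps=\min\{\frac12,1-q/\bar q\}$, so that $q'\le\bar q$. As $a_r=0$, the lemma gives $a_0^2,a_1^2\le C\sum_k\bar q^{\,2k}\#S_k$. We conclude by \eqref{eq_point}, because $\E|\hat X^0_{t_0}|^2\le M+M^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pw}]
(i) Let $W_j\defeq\norm{\xi^j}^2_{(j)}$. By \eqref{eq_energy} with $\kappa^i$ in place of $\kappa$, \eqref{eq_pw} and \eqref{eq_theta},
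\begin{equation}\label{eq_sub}
W_i\le\theta\sum_{j\sim i}W_j\qquad\forall\,i\in I.
\end{equation}
This is the recursive inequality of \cite{CR}. Iterating it and using $(\theta\mathsf A)^n\to0$ gives \eqref{eq_walk}.

For the optimality, fix $j_0\in S_r$. Let $h\ge0$ be the solution of $h_i=\theta\sum_{j\sim i}h_j$ on $I$ with $h=\mathbf 1_{\{j_0\}}$ outside $I$, so that $h_0=\gamma_{j_0}$. Put $z_i\defeq\sqrt{h_i}$. For $i\in I$ with $z_i>0$, set $\sK_{ii}\defeq1/\theta$ and $\sK_{ij}\defeq-2z_j/z_i$ for $j\sim i$; let all other entries vanish. Then $(\sK z)_i=-z_i/\theta$ on $I$, and on the non-zero rows
\[
y_i(\sK y)_i=\sum_{j\sim i}\Bigl(\frac{z_j}{z_i}y_i-y_j\Bigr)^2-\sum_{j\sim i}y_j^2.
\]
We repeat Step~1 of the proof of Theorem~\ref{thm_opt}, with $(K_\bullet,\ell_\bullet,1/\theta)$ in place of $(\mu_\bullet,L_\bullet,\lambda_T)$. The resulting game satisfies \eqref{eq_pw}. The sign of $\sK$ was used in the construction of solutions only to deduce $w=0$ from \eqref{eq_hom}. Here \eqref{eq_hom} gives $w_i=0$ for $i\notin I$, since those rows of $\sK$ vanish. The numbers $\norm{w_i}^2_{(i)}$, extended by zero outside $J$, then satisfy \eqref{eq_sub} and must vanish because $\theta\rho<1$. As $\eps\to0$ we have $W_0/W_{j_0}\to\gamma_{j_0}$, while $W_j\to0$ for the other $j\in S_r$. So $\gamma_{j_0}$ cannot be lowered.

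If $\theta\rho\ge1$, apply this construction with $s\ell_\bullet$ in place of $\ell_\bullet$, and let $s\uparrow1/(\theta\rho)$. These games satisfy \eqref{eq_pw} with the original constants. When $\Gamma$ is undirected, $\mathsf A$ is irreducible, so $\sum_nw_n(j_0)(s\theta)^n\to\infty$ by the Perron--Frobenius theorem.

(ii) Differentiating \eqref{eq_pw} gives $y^i\cdot(A_ty)^i\ge-\ell^i_f\sum_{j\sim i}|y^j|^2$ for all $y$. Let $\eps\in(0,1)$. We apply this inequality to $y'\defeq y_{\le k}+\eps^{-1}y_{[k+1]}$, sum over $|i|\le k$ and use (c):
\begin{align*}
\sum_{|i|\le k}y^i\cdot(A_ty)^i&=(1-\eps)\,y_{\le k}\cdot A_ty_{\le k}+\eps\,y_{\le k}\cdot A_ty'\\
&\ge\bigl((1-\eps)\mu_f-\eps L_f\bigr)|y_{\le k}|^2-\frac{L_f}\eps|y_{[k+1]}|^2.
\end{align*}
The same holds for $A'$ with $\mu_g,L_g$. Let $s_k\defeq\sum_{h\le k}a_h(\xi)^2$. From $\call B^i(\xi)\le0$ we get $((1-\eps)\lambda_T-\eps)s_k\le a_{k+1}^2/\eps$ for $k<r$. With $\eps=\lambda_T/(2+2\lambda_T)$ this reads $cs_k\le a_{k+1}^2$, so $s_{k+1}\ge(1+c)s_k$. Therefore $a_0^2\le(1+c)^{1-r}s_{r-1}\le c^{-1}(1+c)^{1-r}a_r^2$.
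\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Dv}]
Since $\lambda_{T-t}\ge\lambda_T$ and $v$ is continuous, it suffices to consider $t=0$. Let now $X$ and $\hat X$ be the equilibria of the full game started at $x$ and $y$. Then \eqref{eq_energy} and \eqref{eq_nu} hold for every $i\in\DSet N$, with $\xi_0=x-y$ and $\eta_0=v(0,x)-v(0,y)$. Set $\call E^i\defeq\norm{\xi^i}_1^2+\call R^i$, so that $\nu\,\E\int_0^T|\eta^i|^2\le(1+\kappa)\call E^i$. It\^o's formula for $e^{-t}\eta^i_t$ gives
\[
\eta^i_0=\E\biggl[e^{-T}(A'\xi_T)^i+\int_0^Te^{-t}\bigl(\eta^i_t-\Delta^i_x+(A_t\xi_t)^i\bigr)\,\di t\biggr],
\]
whence
\begin{equation}\label{eq_eta}
|\eta_0|^2\le C\sum_{i\in\DSet N}\call E^i,\qquad|\eta^0_0|^2\le C\sum_{|i|\le1}\call E^i.
\end{equation}
The form $Q$ is bounded for $\norm\cdot_1$, and $\norm{e^{-t}}_1=1$. Applying \eqref{eq_coerc} to $\xi^i-e^{-t}\xi^i_0\in\call V$ and using Young's inequality, we find
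\begin{equation}\label{eq_E}
\call E^i\le4C_0\bigl(Q(\xi^i)+\call R^i\bigr)+C|\xi^i_0|^2.
\end{equation}
Summing \eqref{eq_energy} over all players and using (c) gives $\sum_i(Q(\xi^i)+\call R^i)\le\xi_0\cdot\eta_0$. Together with \eqref{eq_eta} and \eqref{eq_E}, this yields $\sum_i\call E^i\le C|\xi_0|^2$. Hence $|\eta_0|\le C|\xi_0|$, which settles the case $r\le2$, and $a_r(\xi)\le C|\xi_0|$.

Let $r\ge3$. As $\xi^i_0=0$ on $I$, Lemma~\ref{lem_weight} gives $a_1,a_2\le Cq(\lambda)^ra_r$. By \eqref{eq_energy} and \eqref{eq_ballB} with $k=1$, we have $\sum_{|i|\le1}(Q(\xi^i)+\call R^i)\le a_1a_2$. Then \eqref{eq_eta} and \eqref{eq_E} give $|\eta^0_0|^2\le Cq(\lambda)^{2r}|\xi_0|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_D}]
The upper bounds use the equations only through \eqref{eq_P} and its variant in the proof of Theorem~\ref{thm_sup}. In the distributed setting the pairs $(X^j,\hat X^j)$, $j\in\DSet N$, are independent. So, as in \eqref{eq_indep}, the expectations on the right-hand sides of \eqref{eq_dist} can be removed once they are multiplied by $\xi^i$ and averaged, and the same identities follow.

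In the linear-quadratic examples, admissible distributed solutions are
\[
v^i=\mathsf P_{\{i\}}x,\qquad\hat v^i=\mathsf P_{\{i\}}(x-z_i\varphi)-\kappa z_i\dot\varphi.
\]
They have the same means as before and fluctuations of order $\eps$, so the lower bounds are unchanged.
\end{proof}

\section{Two decay estimates for inequalities on balls}

We finally prove the two lemmas used above. The first one is stated in the notation of the previous section and allows for error terms. The second one is a statement on sequences and gives the exact constant.

\begin{lem}\label{lem_weight}
Suppose that Assumptions~\ref{ass}(b)--(d) hold, and let $\eps\in[0,1)$, $R\ge0$ and $0<\lambda\le(1-\eps)\lambda_T$. Let $q$ stand for $q(\lambda)$ or, if the game is potential, for either $q(\lambda)$ or $q_*(\lambda)$. If $\zeta^i\in\call V$ and $\call B^i(\zeta)\le\eps Q(\zeta^i)+R$ for all $i\in I$, then
\[
q^{2k}a_k^2\le(k+1)\Bigl(\frac{q^{2r-2}}{\lambda^2}\,a_r^2+\frac{2R}\lambda\sum_{i\in I}q^{2|i|}\Bigr),\qquad0\le k<r.
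\]
\end{lem}

\begin{proof}
Let $\chi_k\defeq q^k$ for $k<r$ and $\chi_k\defeq0$ for $r\le k\le\infty$. Set
\begin{equation}\label{eq_ck}
c_k\defeq\lambda q^{2k+1}\quad(0\le k\le r-2),\qquad c_{r-1}\defeq q^{2r-2}.
\end{equation}
We claim that
\begin{equation}\label{eq_wmon}
\sum_i\chi_{|i|}^2\,y^i\cdot(A_ty)^i\ge\mu_f\sum_{k<r}q^{2k}|y_{[k]}|^2-L_f\sum_{k<r}c_k|y_{[k]}||y_{[k+1]}|.
\end{equation}
If $q=q(\lambda)$, then $c_k=\chi_k^2-\chi_{k+1}^2$, and it suffices to multiply \eqref{eq_ball} by $c_k$ and sum. If $q=q_*(\lambda)$, then $c_k=(\chi_k-\chi_{k+1})^2$. In this case $A_t$ is symmetric, so it couples only equal or consecutive spheres. With $\tilde y^i\defeq\chi_{|i|}y^i$, the left-hand side of \eqref{eq_wmon} equals
\[
\tilde y\cdot A_t\tilde y+\frac12\sum_{i,j}(\chi_{|i|}-\chi_{|j|})^2\,y^i\cdot(A_t)_{ij}y^j=\tilde y\cdot A_t\tilde y+\sum_{k<r}c_k\,y_{[k]}\cdot A_ty_{[k+1]},
\]
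and the claim follows from (c) and (d).

The matrix $A'$ satisfies \eqref{eq_wmon} with $\mu_g,L_g$. Multiplying the hypothesis by $\chi_{|i|}^2$, summing, and using $(1-\eps)Q(\zeta^i)\ge\lambda\norm{\zeta^i}^2$, we obtain
\begin{equation}\label{eq_wseq}
\lambda\sum_{k<r}q^{2k}a_k^2\le\sum_{k<r}c_ka_ka_{k+1}+R',\qquad R'\defeq R\sum_{i\in I}q^{2|i|}.
\end{equation}
Put $b_k\defeq q^ka_k$ for $k<r$, and $b_r\defeq q^{r-1}a_r/\lambda$. Then \eqref{eq_wseq} reads $\sum_{k<r}(b_k^2-b_kb_{k+1})\le R'/\lambda$, that is,
\begin{equation}\label{eq_b}
b_0^2+\sum_{k<r}(b_{k+1}-b_k)^2\le b_r^2+\frac{2R'}\lambda.
\end{equation}
By the Cauchy--Schwarz inequality, $b_k^2$ is at most $k+1$ times the left-hand side.
\end{proof}

\begin{lem}\label{lem_exact}
Let $\lambda>0$, $q=q(\lambda)$ and $r\ge1$. If $a_0,\dots,a_r\ge0$ satisfy
\begin{equation}\label{eq_seq}
\lambda\sum_{h\le k}a_h^2\le a_ka_{k+1},\qquad0\le k<r,
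\end{equation}
then $a_r\ge\Phi_r(\lambda)a_0$. Equality holds for a positive sequence such that
\begin{equation}\label{eq_rec}
t_ka_{k+1}=\lambda a_k+t_{k-1}a_{k-1},\qquad0\le k<r,
\end{equation}
for some $t_0,\dots,t_{r-1}\in(0,1]$, the last term being absent for $k=0$. Moreover,
\[
\lambda q^{1-r}\le\Phi_r(\lambda)\le q^{-r}.
\]
\end{lem}

\begin{proof}
We may assume $a_0>0$, and then all $a_k$ are positive. Define $t_k\in(0,1]$ by $t_ka_ka_{k+1}=\lambda\sum_{h\le k}a_h^2$. Subtracting consecutive identities gives \eqref{eq_rec}. Conversely, for any $t_k\in(0,1]$, \eqref{eq_rec} defines a positive sequence satisfying \eqref{eq_seq}.

The numbers $p_k\defeq t_0\cdots t_{k-1}a_k/a_0$ satisfy $p_0=1$, $p_1=\lambda$ and $p_{k+1}=\lambda p_k+t_{k-1}^2p_{k-1}$. Hence
\begin{equation}\label{eq_match}
p_k=\sum_{\call M}\lambda^{k-2\#\call M}\prod_{h\in\call M}t_h^2,
\end{equation}
where $\call M$ runs over the matchings of a path with $k$ vertices, that is, over the subsets of $\{0,\dots,k-2\}$ with no two consecutive elements. Since $p_r$ does not involve $t_{r-1}$, the ratio $a_r/a_0$ is least when $t_{r-1}=1$. With $n\defeq r-2$, we have to show that $\Phi_r(\lambda)$ is the minimum of
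\[
\Psi(t_0,\dots,t_n)\defeq\frac{p_r}{t_0\cdots t_n}\qquad\text{on }(0,1]^{n+1}.
\]
For $r=1$ we have $\Psi=\lambda$, and for $r=2$ we have $\Psi=\lambda^2/t_0+t_0$. Both agree with \eqref{eq_Phi}, as $u_{-2}=1$ and $u_{-3}=-\lambda$.

Let $r\ge3$. Splitting the matchings according to which of the two end edges they contain, we get
\[
\Psi(\tau,1,\dots,1,\tau)=\lambda^2u_{r-2}\tau^{-2}+2\lambda u_{r-3}+u_{r-4}\tau^2.
\]
Let $\tau\in(0,1]$ minimise this expression and let $t^*\defeq(\tau,1,\dots,1,\tau)$, so that $\Psi(t^*)=\Phi_r(\lambda)$. From now on the $p_k$ are evaluated at $t^*$. Let $\pi_k$ be the fraction of the sum $p_r$ that comes from matchings containing $k$. By \eqref{eq_match}, $\log\Psi$ is a convex function of $(\log t_k)_k$, with gradient $(2\pi_k-1)_k$ at $t^*$. Thus
\begin{equation}\label{eq_cvx}
\log\Psi(t)\ge\log\Psi(t^*)+\sum_{k=0}^n(2\pi_k-1)\log\frac{t_k}{t^*_k}.
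\end{equation}
By the choice of $\tau$ we have $\pi_0=\pi_n\le\frac12$, with equality if $\tau<1$. Every term of the sum in \eqref{eq_cvx} is therefore non-negative, provided that $\pi_k\le\frac12$ for all $k$.

We first check this for $k=1$. If $\tau<1$, then $\pi_1\le1-\pi_0=\frac12$, because no matching contains both $0$ and $1$. If $\tau=1$, then $\pi_1=\lambda u_{n-1}/u_r\le u_n/u_r=\pi_0$.

For general $k$, put $\tilde p_0\defeq\tau^2$ and $\tilde p_k\defeq p_k$ for $1\le k\le n$. Since $t^*$ is symmetric, $\pi_k=\tilde p_k\tilde p_{n-k}/p_r$. The sequence $\tilde p$ satisfies $\tilde p_{k+1}=\lambda\tilde p_k+\tilde p_{k-1}$, so it is a linear combination of $q^{-k}$ and $(-q)^k$. Consequently, for some real $c'$ and $c''$,
\[
\pi_k=c'+c''(-1)^k\bigl(q^{2k-n}+(-1)^nq^{n-2k}\bigr).
\]
The last factor is non-negative and non-increasing for $0\le k\le n/2$, and $\pi_k=\pi_{n-k}$. Hence $\pi_k\le\max\{\pi_0,\pi_1\}\le\frac12$ for all $k$, and $t^*$ minimises $\Psi$.

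Finally, $\Phi_r(\lambda)\le u_r\le q^{-r}$ by induction. For the lower bound, take the extremal sequence, multiply \eqref{eq_seq} by the numbers $c_k$ of \eqref{eq_ck} and sum. This gives \eqref{eq_wseq} with $R'=0$, and \eqref{eq_b} yields $a_0\le q^{r-1}a_r/\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} P.~E. Caines and M.~Huang, \emph{Graphon mean field games and their equations}, SIAM J. Control Optim. \textbf{59} (2021).

\bibitem{CD} R.~Carmona and F.~Delarue, \emph{Probabilistic theory of mean field games with applications I--II}, Springer, 2018.

\bibitem{CJR} M.~Cirant, J.~Jackson and D.~F. Redaelli, \emph{A non-asymptotic approach to monotone stochastic differential games with many players}, arXiv:2505.01526.

\bibitem{CR24} M.~Cirant and D.~F. Redaelli, \emph{Some remarks on linear-quadratic closed-loop games with many players}, Dyn. Games Appl. \textbf{15} (2025).

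\bibitem{CR} M.~Cirant and D.~F. Redaelli, \emph{On the unimportance of distant players in sparse stochastic differential network games}, arXiv:2604.27157.

\bibitem{CZ} A.~Cohen and A.~Zitridis, \emph{Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity}, arXiv:2611.31906.

\bibitem{CT} J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973).

\bibitem{DMS} S.~Demko, W.~F. Moss and P.~W. Smith, \emph{Decay rates for inverses of band matrices}, Math. Comp. \textbf{43} (1984).

\bibitem{GS} L.~Gr\"une and M.~Sperl, \emph{Decaying sensitivity of the zero solution for a class of nonlinear optimal control problems}, arXiv:2602.05020.

\bibitem{HL} O.~J. Heilmann and E.~H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972).

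\bibitem{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006).

\bibitem{JT} J.~Jackson and L.~Tangpi, \emph{Quantitative convergence for displacement monotone mean field games with controlled volatility}, arXiv:2304.04543.

\bibitem{JNS} J.~Janas, S.~Naboko and L.~O. Silva, \emph{Green matrix estimates of block Jacobi matrices I: Unbounded gap in the essential spectrum}, arXiv:1801.01924.

\bibitem{LS} D.~Lacker and A.~Soret, \emph{A case study on stochastic games on large graphs in mean field and sparse regimes}, Math. Oper. Res. \textbf{47} (2022).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007).

\bibitem{NT} E.~Neuman and S.~Tuschmann, \emph{Stochastic games on large sparse graphs}, arXiv:2602.15557.

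\bibitem{PW} S.~Peng and Z.~Wu, \emph{Fully coupled forward-backward stochastic differential equations and applications to optimal control}, SIAM J. Control Optim. \textbf{37} (1999).

\bibitem{R} D.~F. Redaelli, \emph{On nonlinear systems of PDEs arising in the theory of large population differential games}, PhD thesis, Universit\`a di Padova.

\bibitem{SAZ} S.~Shin, M.~Anitescu and V.~M. Zavala, \emph{Exponential decay of sensitivity in graph-structured nonlinear programs}, SIAM J. Optim. \textbf{32} (2022).

\bibitem{T} R.~A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational Mech. Anal. \textbf{18} (1965).

\end{thebibliography}

\end{document}
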